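\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{$p$-local cohomological non-rigidity of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For any set $\Pi$ of primes not exceeding $k$, we construct two smooth projective toric varieties of complex dimension $20k+9$ which have isomorphic integral cohomology rings and are $p$-locally homotopy equivalent exactly when $p\notin\Pi$. We deduce that the least dimension in which the cohomology ring of a quasitoric manifold fails to determine its $p$-local homotopy type grows linearly in $p$.
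\end{abstract}

\maketitle

\baselineskip 18pt

\section{Introduction}

One says that a class of manifolds is cohomologically rigid when its members are classified up to homeomorphism by their integral cohomology rings. This is a strong condition, and one can hope for it only in the presence of much additional structure. We study it for the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ}, that is, closed $2n$-manifolds carrying a locally standard action of the torus $T^n$ whose orbit space is a simple polytope. All smooth projective toric varieties are of this kind. Our general references are \cite{BP,CLS}.

The cohomological rigidity problem for toric and quasitoric manifolds is due to Masuda and Suh \cite{MS}. It has an affirmative answer for many families, notably for Bott manifolds \cite{CHJ}. Recently Fu, Gong, Ivanov, and Li \cite{FGIL} answered it in the negative: in each complex dimension $\ge 4$, they found projective toric manifolds with isomorphic cohomology rings and different homotopy types. Their obstruction is the absence of a section of an $S^3$-bundle with zero Euler class over a 6-manifold, so it is a 2-primary phenomenon. At the other extreme, quasitoric manifolds are rationally formal \cite{PR}, so the cohomology ring does determine the rational homotopy type. For quasitoric manifolds over products of simplices of equal dimension, Fu, So, Song, and Theriault \cite{FSST} proved that it determines the homotopy type after a suitable localization. To understand how much of the homotopy type is visible in cohomology, we therefore have to solve the following.

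\begin{problem}
\label{problem}
At which primes $p$, and in which dimensions, can quasitoric manifolds with isomorphic cohomology rings have different $p$-local homotopy types?
\end{problem}

Hasui and Kishimoto \cite{HK} began the study of rigidity one prime at a time for arbitrary quasitoric manifolds. Building on their work with Sato \cite{HKS}, they obtained a result on the stable version of this problem.

\begin{theorem}
[Hasui and Kishimoto \cite{HK}]
\label{HK}
In real dimension at most $2p^2-4$, the cohomology ring of a quasitoric manifold determines its $p$-local stable homotopy type.
\end{theorem}

We show that the unstable situation is very different. Every finite set of primes occurs as the exact set of primes at which rigidity fails, and the dimension needed is only linear in the largest of them. Here is the main theorem.

\begin{theorem}
\label{main}
Let $k\ge 2$ and $n\ge 20k+9$, and let $\Pi$ be any set of primes $\le k$. There are smooth projective toric varieties $M,M'$ of complex dimension $n$ with isomorphic integral cohomology rings such that, for every prime $p$,
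$$M_{(p)}\simeq M'_{(p)}\quad\text{if and only if}\quad p\notin\Pi.$$
\end{theorem}

In particular, rigidity of the homotopy type is not restored by inverting 2, or any fixed finite set of primes. Since $2(20p+9)\le 2p^2-4$ for $p\ge 23$, we also see that Theorem \ref{HK} cannot be desuspended.

\begin{corollary}
For every prime $p\ge 23$, there are smooth projective toric varieties of real dimension $\le 2p^2-4$ which have the same cohomology ring and the same $p$-local stable homotopy type, but different $p$-local homotopy types.
\end{corollary}

The dimension in Theorem \ref{main} is optimal up to a constant factor, because of the following complement.

\begin{theorem}
\label{positive}
Let $M_1,M_2$ be quasitoric manifolds with $\dim_\R M_2\le 2p$. For any homomorphism of graded rings $\theta\colon H^*(M_1)\to H^*(M_2)$, there is a map $M_2\to(M_1)_{(p)}$ inducing $\theta\otimes\Z_{(p)}$.
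\end{theorem}

\begin{corollary}
\label{linear}
Let $n(p)$ be the least $n$ for which there are $2n$-dimensional quasitoric manifolds with isomorphic cohomology rings and different $p$-local homotopy types. Then
$$p+1\le n(p)\le 20p+9.$$
\end{corollary}

Thus the first question in Problem \ref{problem} is answered completely, and the second is answered up to a constant factor. We do not determine the exact value of $n(p)$.

The proof of Theorem \ref{main} goes as follows. On a toric manifold, Chern classes determine vector bundles stably. On a union $D$ of invariant divisors, the Chern classes on the components need not do so, and Section 2 produces bundles $V,V'$ whose Chern classes agree on each component while their difference in $K(D)$ is a torsion class at prescribed primes. They are built from the tautological multivalued function on a symmetric product of $S^3$. In Section 3 we blow up a toric manifold along a copy of $\PP(V|_D)$ and along a copy of $\PP(V'|_D)$. The cohomology rings of the two blow-ups see only one component of $D$ at a time, whereas their homotopy types see all of $D$. In Section 4 we blow up some curves to control all cohomology isomorphisms, and prove Theorem \ref{main}. Theorem \ref{positive} is proved in Section 5.

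Several ingredients are borrowed. Comparing projectivizations of bundles with the same Chern classes is the starting point of \cite{FGIL}. The operation $\beta\mathcal{P}^1$ is used as in the work of Atiyah and Hirzebruch \cite{AH} on analytic cycles. Multivalued piecewise linear functions on fans appear in Payne's study \cite{P} of toric vector bundles, and divisor classes are recognized by their annihilators in the work of Fan, Ma, and Wang \cite{FMW}. The proof of Theorem \ref{positive} applies a familiar kind of weight argument, for which see \cite{S,CH}, to the power maps used in \cite{HKS}.

Throughout, the prime 2 is allowed, and $\mathcal{P}^1$ means $\mathrm{Sq}^2$ in that case. Toric varieties are smooth and projective, and their dimensions are complex ones. For an integer $r\ne 0$, a quasitoric manifold has a power map $\mu_r$, induced by the $r^\text{th}$ power map of the torus, which acts on $H^{2j}$ as $r^j$. For a toric variety and $r>0$, we take $\mu_r$ to be the toric endomorphism, which is the quotient map by the $r$-torsion subgroup of the torus.

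\section{Symmetric products and $K$-theory}

The aim of this section is to construct the bundles $V,V'$. We first fix notation. Let $Y$ be the toric variety of a fan $\Sigma$ in $\R^d$, and let $T$ be its compact torus. We write $D_i$ for the divisor of a ray $i$, and put $D_J:=\bigcup_{i\in J}D_i$ for a set $J$ of rays. The ring $H^*_T(Y;\Q)$ is the Stanley-Reisner ring of $\Sigma$, which is identified with the ring of continuous functions on $\R^d$ that are rational polynomials on each cone; see \cite{Br}. Linear functions are mapped to zero in $H^*(Y;\Q)$. An integral piecewise linear function $\varphi$ is the equivariant first Chern class of a line bundle $L_\varphi$, whose weight at the fixed point of a maximal cone is the restriction of $\varphi$ to that cone.

\begin{lemma}
\label{support}
If $f\in H^*_T(Y;\Q)$ vanishes on every cone containing a ray in $J$, then $f$ lifts to $H^*_T(Y,D_J;\Q)$.
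\end{lemma}

\begin{proof}
Expand $f$ in the monomial basis of the Stanley-Reisner ring. On a given cone, the monomials supported on its rays are linearly independent and the other monomials vanish. So if $\tau$ is the support of a monomial occurring in $f$, then $\tau\cup\{i\}$ spans no cone for $i\in J$. This monomial is a multiple of the equivariant class of $\bigcap_{j\in\tau}D_j$, which is disjoint from $D_J$.
\end{proof}

Fix $k\ge 2$. Let $S$ be the boundary of the cube $[-1,1]^4$ with basepoint $*=(1,1,1,1)$, and let $\SP^k(S)$ be its $k^\text{th}$ symmetric product. After subdividing $S^k$ barycentrically a few times, we get a triangulation of $\SP^k(S)$ in which each simplex is the homeomorphic image of a rational simplex in $S^k\subset(\R^4)^k$. Let $N$ be its $(2k+2)$-skeleton. It has the subcomplex
$$B:=\{[x,*,\ldots,*]\,\vert\,x\in S\}\cong S^3.$$
For $1\le l\le 4$, we write $B_l^\pm\subset B$ for the facet $x_l=\pm1$.

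\begin{lemma}
\label{divisible}
For a prime $p\le k$, the image of $\widetilde{K}^{-1}(N)\to\widetilde{K}^{-1}(B)\cong\Z$ is contained in $p\Z$.
\end{lemma}

\begin{proof}
The space $\SP^j(S)-\SP^{j-1}(S)=\SP^j(\R\times\C)$ is stratified according to the multiplicities of the first coordinates, read in increasing order. As $\SP^m(\C)\cong\C^m$, each stratum is an open cell of dimension at least $2j+1$. Since $\SP^\infty(S)=K(\Z,3)$ by the Dold-Thom theorem, the inclusion $N\to K(\Z,3)$ is, with any coefficients, an isomorphism in cohomology of degree $\le 2k+1$ and injective in degree $2k+2$. So $H^3(N)$ is generated by a class $\iota$ restricting to a generator of $H^3(B)$. Moreover $\beta\mathcal{P}^1\iota\ne 0$ in $H^{2p+2}(N;\F_p)$, because this holds in $K(\Z,3)$.

Let $g\colon N\to\mathrm{U}$ be a map into the infinite unitary group whose restriction to $B$ is $m\in\pi_3(\mathrm{U})$. Then $g^*(x_3)=\pm m\iota$ for a generator $x_3\in H^3(\mathrm{U})$. Since $H^*(\mathrm{U})$ is torsion free, $\beta\mathcal{P}^1x_3=0$. Hence $p$ divides $m$.
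\end{proof}

We now build a toric variety from $N$. Put $d:=4k+6$, and let $t_1,\ldots,t_d$ be the coordinates of $\R^d$. By general position, $N$ embeds in the hyperplane $t_d=1$, linearly on simplices and with rational vertices. Take the fan of a rational hyperplane arrangement in which the cone over each simplex of $N$ is a union of cones, and let $\Sigma_0$ be its barycentric subdivision. Each cone of $\Sigma_0$ meets $\R_{\ge0}N$ in a face. So there is a retraction $\R^d\to\R_{\ge0}N$ which is linear on the cones of $\Sigma_0$ and sends the rays outside $\R_{\ge0}N$ to zero. We extend the inclusion $N\to\SP^k(\R^4)$ homogeneously over $\R_{\ge0}N$, compose it with this retraction, and multiply it by a positive integer $c$. The result is a continuous map
$$\chi=[\chi^1,\ldots,\chi^k]\colon\R^d\to\SP^k(\R^4)$$
whose branches $\chi^a=(\chi^a_1,\ldots,\chi^a_4)$ can be chosen linear on each cone of $\Sigma_0$. We take $c$ such that all these linear maps are integral and $|t_l|<c$ on $N$ for $1\le l\le 4$. For each branch, put
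$$u^a_l:=\max(t_l,\chi^a_l)-\max(0,\chi^a_l)\qquad(1\le l\le 4).$$
The property of these functions that matters is
\begin{equation}
\label{switch}
u^a_l=0\quad\text{where }\chi^a_l\ge|t_l|,\qquad u^a_l=t_l\quad\text{where }\chi^a_l\le-|t_l|.
\end{equation}

At each point of $\R^d$, consider the $8k$ numbers $\sum_{l\in E}u^a_l$, where $1\le a\le k$ and $E\subset\{1,2,3,4\}$ has even cardinality. As a multiset, they are independent of the numbering of the branches and vary continuously. Arranging them in increasing order, we get continuous functions $\varphi_1\le\cdots\le\varphi_{8k}$ on $\R^d$. In the same way, the subsets of odd cardinality give $\varphi'_1\le\cdots\le\varphi'_{8k}$. Every complete rational fan has a smooth projective refinement \cite[Chapters 6 and 11]{CLS}. So we can choose a smooth projective refinement $\Sigma$ of $\Sigma_0$ on each of whose cones all $u^a_l,\varphi_b,\varphi'_b$ are integral linear functions. Let $Y$ be its toric variety, let $I$ be the set of rays of $\Sigma$ passing through $N$, and put
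$$D:=D_I,\qquad\kappa:=\sum_{b=1}^{8k}\bigl([L_{\varphi_b}]-[L_{\varphi'_b}]\bigr)\in K(Y).$$
The equivariant Chern character of $\kappa$ is the piecewise power series
\begin{equation}
\label{Phi}
\Phi=\sum_{a=1}^k\prod_{l=1}^4(1-e^{u^a_l}),
\end{equation}
whose homogeneous part of polynomial degree $j$ is denoted by $\Phi_j$.

\begin{lemma}
\label{torsion}
We have $\kappa|_{D_i}=0$ for each $i\in I$, and $\kappa|_D\in K(D)$ has finite order.
\end{lemma}

\begin{proof}
Let $y$ be the point of $N$ on the ray $i$. Near $y$, we group the branches of $\chi$ into clusters according to their values at $y$. Each cluster $C$ is a continuous multivalued function near $y$. Its value at $y$ lies on the boundary of $[-c,c]^4$, so some coordinate $l=l(C)$ of this value is $\pm c$. By \eqref{switch}, near $y$ we have either $u^a_l=0$ for all $a\in C$, or $u^a_l=t_l$ for all $a\in C$. So the contribution of $C$ to \eqref{Phi} is zero or
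$$(1-e^{t_l})\sum_{a\in C}\prod_{l'\ne l}(1-e^{u^a_{l'}}).$$
The homogeneous parts of the last sum are continuous near $y$ and polynomial on each cone, so they define piecewise polynomial functions on the star of the ray $i$. Such functions extend over $\Sigma$, as the restriction map of Stanley-Reisner rings is surjective. Thus for each $j$ there are $g_1,\ldots,g_4\in H^*_T(Y;\Q)$ such that $\Phi_j-\sum_lt_lg_l$ vanishes on the star of $i$. By Lemma \ref{support} we get $\ch(\kappa)|_{D_i}=0$, and hence $\kappa|_{D_i}=0$.

Next we use the Mayer-Vietoris spectral sequence
$$E_1^{s,t}=\bigoplus H^t(D_{i_0}\cap\cdots\cap D_{i_s};\Q)\Longrightarrow H^{s+t}(D;\Q).$$
Here $E_1^{s,t}=0$ for $t$ odd, and $\mu_2$ acts on $E_1^{s,t}$ as $2^{t/2}$. So $2^j$ is not an eigenvalue of $\mu_2$ on the kernel of $H^{2j}(D;\Q)\to\bigoplus_iH^{2j}(D_i;\Q)$. The class $\ch_j(\kappa)|_D$ lies in this kernel, and $\mu_2$ multiplies it by $2^j$. It is therefore zero for all $j$, as required.
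\end{proof}

Let $\psi^m$ denote the Adams operation.

\begin{lemma}
\label{nonzero}
If a prime $p\le k$ does not divide $m>0$, then $\psi^m\kappa|_D\ne0$ in $K(D)\otimes\Z_{(p)}$.
\end{lemma}

\begin{proof}
Write $Y$ as a quotient $q\colon\Delta\times T\to Y$, where $\Delta$ is the moment polytope. We identify $\partial\Delta$ with the sphere of directions in $\R^d$, triangulated by $\Sigma$, so that the facet of $D_i$ is the closed star of the vertex $i$ in the barycentric subdivision. Then $N,B,B_l^\pm$ are subcomplexes of $\partial\Delta$, each covered by the facets of its vertices. Let $J,J_l^\pm$ be the sets of rays through $B,B_l^\pm$. Let $T'\subset T$ be the 4-dimensional coordinate subtorus whose characters have the basis $t_1,\ldots,t_4$. Taking cones in $\Delta$ from an interior point, we get maps
$$q\colon(CN,N)\times T'\to(Y,D),\qquad q\colon(CB,B)\times T'\to(Y,D_J).$$
Let $z\in H_8(Y,D_J)$ be the image of the fundamental class under the second one. We claim that
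\begin{equation}
\label{value}
\langle\tilde{f},z\rangle=\pm1\quad\text{for every lift }\tilde{f}\in H^8(Y,D_J;\Q)\text{ of }\ch_4(\kappa).
\end{equation}

The sphere $B$ deforms, within the union of the facets in $J$, into the 3-skeleton of $\Delta$. So the map $B\times T'\to D_J$ deforms into a subspace of real dimension 6, and $\partial z=0$ in $H_7(D_J)$. Thus the value in \eqref{value} does not depend on the lift, and it is enough to compute it for one lift.

Put $u_l:=\sum_au^a_l$, which is a single-valued piecewise linear function on $\Sigma$. Near a point of $B$, at least $k-1$ branches are close to $(c,c,c,c)$, and all their functions $u_l^a$ vanish by \eqref{switch}. Hence $\Phi_4-u_1u_2u_3u_4$ vanishes on every cone containing a ray in $J$. By Lemma \ref{support} it lifts to $H^8_T(Y,D_J;\Q)$. This lift is zero on $z$, because $q$ is equivariant and
$$H^8_{T'}((CB,B)\times T';\Q)=H^8(CB,B;\Q)=0.$$
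It remains to evaluate a lift of $u_1u_2u_3u_4$. By \eqref{switch}, $u_l=0$ on the cones containing a ray in $J_l^+$, and $u_l=t_l$ on the cones containing a ray in $J_l^-$. In particular $D_{J_l^+}$ and $D_{J_l^-}$ are disjoint, and Lemma \ref{support} shows that $c_1(L_{u_l})$ has a lift
$$\tilde{u}_l\in H^2(Y,D_{J_l^+}\cup D_{J_l^-};\Q).$$
We have $q^*\tilde{u}_l=\epsilon_l\times w_l$, where $\epsilon_l$ generates $H^1(CB,B_l^+\cup B_l^-)$ and $w_l\in H^1(T';\Q)$. To find $w_l$, take a path from $B_l^-$ to $B_l^+$, and prolong it to vertices of $\Delta$ inside facets belonging to $J_l^-$ and $J_l^+$. Its orbit under a circle in $T'$ is a 2-sphere joining two fixed points, at which $L_{u_l}$ has the weights $t_l$ and $0$. The degree of $L_{u_l}$ on this sphere is the difference of the two weights evaluated on the circle, so $w_l=\pm t_l$. Since $(CB,B)$ is a cube with its boundary, $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ generates $H^4(CB,B)$. Thus $\langle\tilde{u}_1\tilde{u}_2\tilde{u}_3\tilde{u}_4,z\rangle=\pm1$, which proves \eqref{value}.

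Now suppose that $s\psi^m\kappa|_D=0$ for an integer $s$ prime to $p$, and lift $s\psi^m\kappa$ to $\tilde{\kappa}\in K(Y,D)$. In the K\"unneth decomposition of $q^*\tilde{\kappa}$, the coefficient of the top class of $T'$ is an element of $K(CN,N)=\widetilde{K}^{-1}(N)$. Its restriction to $K(CB,B)\cong\Z$ is $\pm\langle\ch_4(\tilde{\kappa}),z\rangle$, which equals $\pm sm^4$ by \eqref{value}. This contradicts Lemma \ref{divisible}.
\end{proof}

For a finite complex and a prime $\ell$, the operation $\psi^\ell$ acts as $\ell^j$ on the $2j^\text{th}$ quotient of the skeleton filtration of $K$-theory, and the odd quotients vanish. It follows that
\begin{equation}
\label{nilpotent}
\psi^\ell\text{ is nilpotent on the $\ell$-primary torsion subgroup of }K(D).
\end{equation}

\begin{theorem}
\label{bundles}
For any set $\Pi$ of primes $\le k$, there are vector bundles $V,V'$ over $Y$, each a sum of $8k$ line bundles, such that
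\begin{enumerate}
\item $c(V)|_{D_i}=c(V')|_{D_i}$ for all $i\in I$, and
\item $([V]-[V'])|_D$ has finite order, and the prime divisors of this order are exactly the elements of $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ be a high power of the product of those primes outside $\Pi$ which divide the order of $\kappa|_D$. Put $V:=\bigoplus_bL_{m\varphi_b}$ and $V':=\bigoplus_bL_{m\varphi'_b}$, so that $[V]-[V']=\psi^m\kappa$. Then (1) follows from Lemma \ref{torsion}, and (2) follows from Lemmas \ref{torsion} and \ref{nonzero} together with \eqref{nilpotent}.
\end{proof}

\section{Blow-ups with isomorphic cohomology rings}

In this section we turn the bundles of Theorem \ref{bundles} into a pair of toric varieties. Write $V=\bigoplus_bL_b$ and $V'=\bigoplus_bL'_b$. Let $W_0:=\PP(V\oplus V')$ be the bundle of lines, and let $\eta$ be its tautological line bundle. Choose an ample line bundle $A$ on $W_0$, and put
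$$W:=\PP(\OO\oplus\OO\oplus A)\to W_0.$$
This is a toric variety of dimension $(4k+6)+(16k-1)+2=20k+7$. The three summands give sections $s_0,s_1,s_2\colon W_0\to W$. For $i\in I$ we define
$$Z_i:=s_0(\PP(V|_{D_i})),\qquad Z_i':=s_0(\PP(V'|_{D_i})),$$
and we put $Z:=\bigcup_iZ_i$ and $Z':=\bigcup_iZ'_i$. Fix an order on $I$. Let $X$ be the toric variety obtained from $W$ by blowing up the strict transforms of the $Z_i$ in this order, and define $X'$ in the same way from the $Z'_i$. In both cases $e_i$ denotes the class of the exceptional prime divisor with index $i$. Thus we have identifications
\begin{equation}
\label{H2}
H^2(X)=H^2(W)\oplus\bigoplus_{i\in I}\Z e_i=H^2(X').
\end{equation}

\begin{proposition}
\label{ring}
The identification \eqref{H2} extends to a ring isomorphism $H^*(X)\cong H^*(X')$.
\end{proposition}

\begin{proof}
The cohomology of a toric variety is the quotient of the symmetric algebra of $H^2$ by the products of the divisor classes over the minimal non-faces of its fan. By symmetry, it suffices to check that the relations of $X'$ hold in $H^*(X)$.

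The rays of $W$ are those of $Y$, two blocks $\mathcal{A},\mathcal{A}'$ corresponding to the fibre coordinates of $V,V'$, and three rays $y_0,y_1,y_2$. The minimal non-faces are those of $Y$, the set $\mathcal{A}\cup\mathcal{A}'$, and $\{y_0,y_1,y_2\}$. The fans of $X$ and $X'$ are obtained by stellar subdivisions at
$$\sigma_i=\{i,y_1,y_2\}\cup\mathcal{A}'\quad\text{and}\quad\sigma'_i=\{i,y_1,y_2\}\cup\mathcal{A}\qquad(i\in I)$$
respectively. So their simplicial complexes are identified by interchanging the two blocks. After a stellar subdivision at $\sigma$ with new vertex $v$, each minimal non-face is $\sigma$, or an old minimal non-face $\tau$, or of the form $\{v\}\cup(\tau-\sigma)$. By induction, a minimal non-face of $X$ contains every block that it meets, and it is a minimal non-face of $W$ unless it contains a ray in $I$ or a new ray.

Put $\xi:=-c_1(\eta)$ and $e:=\sum_ie_i$, and consider the polynomials
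$$g(z):=\prod_b(z+c_1(L_b)),\qquad g'(z):=\prod_b(z+c_1(L'_b)),\qquad\delta:=g-g'.$$
The products of the divisor classes over $\mathcal{A}$ and $\mathcal{A}'$ in $X$ are $g(\xi)$ and $g'(\xi-e)$. The products over the corresponding blocks $\mathcal{A}'$ and $\mathcal{A}$ in $X'$ are $g'(\xi)$ and $g(\xi-e)$. All other rays have the same classes in $X$ and $X'$. So the relations of $X'$ arise from those of $X$ by interchanging $g$ and $g'$.

Let $\tau$ be a minimal non-face of $X$. If it contains no block, the two relations are equal. If it contains a ray $i\in I$ or the new ray with index $i$, then the divisor of that ray maps into $D_i\subset Y$. By Theorem \ref{bundles} (1), its class annihilates all coefficients of $\delta$ in $H^*(X)$, so the two relations again agree in $H^*(X)$. The only remaining case is $\tau=\mathcal{A}\cup\mathcal{A}'$, where the difference of the two relations is
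$$g(\xi)g'(\xi-e)-g'(\xi)g(\xi-e)=\delta(\xi)g'(\xi-e)-g'(\xi)\delta(\xi-e).$$
Since $e$ annihilates the coefficients of $\delta$, we may put $e=0$ on the right hand side, which then vanishes.
\end{proof}

Let $G\subset W$ be the inverse image of $\PP(V)\subset W_0$. It is a closed submanifold disjoint from $Z'$. We will distinguish the two blow-ups by showing that $G$ cannot be moved off $Z$, even in a very weak sense. Note that $W-Z$ is simply connected, as $Z$ has complex codimension at least two.

\begin{proposition}
\label{obstruction}
For $p\in\Pi$, there is no map $G\to(W-Z)_{(p)}$ whose composite into $W_{(p)}$ induces the same map $H^2(W;\Q)\to H^2(G;\Q)$ as the inclusion.
\end{proposition}

\begin{proof}
Suppose that there is such a map. Since $H^*(W)$ is generated by $H^2(W)$, the composite and the inclusion agree in rational homology. Since $K_0(W)$ is torsion free, they send the $K$-homology fundamental class of the complex manifold $G$ to the same element $[G]\in K_0(W)\otimes\Z_{(p)}$. Hence $[G]$ comes from $K_0(W-Z)\otimes\Z_{(p)}$. By the duality $K_0(W-Z)\cong K(W,Z)$, the Poincar\'e dual of $[G]$ restricts to zero in $K(Z)\otimes\Z_{(p)}$.

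Now $G$ is the transverse zero locus of a section of $\Hom(\eta,V')$, so this Poincar\'e dual is a unit multiple of $\prod_b(\eta-L'_b)$. By the projective bundle theorem for $Z\cong\PP(V|_D)$, the $K(D)$-module $K(Z)$ is free on $1,\eta,\ldots,\eta^{8k-1}$, and $\prod_b(\eta-L_b)=0$ in $K(Z)$. Thus
$$\prod_b(\eta-L'_b)-\prod_b(\eta-L_b)=([V]-[V'])\eta^{8k-1}+\text{lower powers of }\eta$$
vanishes in $K(Z)\otimes\Z_{(p)}$. Then $[V]-[V']$ vanishes in $K(D)\otimes\Z_{(p)}$, contrary to Theorem \ref{bundles} (2).
\end{proof}

\section{Proof of Theorem \ref{main}}

We now modify $X,X'$ so that every cohomology isomorphism between them is under control, and then compare their localizations. The subbundle $\PP(\OO\oplus A)\subset W$ containing $s_1$ and $s_2$ is disjoint from $Z$ and $Z'$, so it lies in both $X$ and $X'$. Among the invariant curves in this subbundle, choose $C_1,\ldots,C_h$ whose classes are pairwise non-proportional in $H_2(W;\Q)$, such that the class of any other is proportional to one of them.

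\begin{lemma}
\label{scalar}
The classes $[C_j]$ span $H_2(W;\Q)$, and an endomorphism of $H_2(W;\Q)$ having all of them as eigenvectors is a scalar.
\end{lemma}

\begin{proof}
Let $\ell$ be the class of a fibre of $\PP(\OO\oplus A)$. The space $H_2(W;\Q)$ is spanned by $\ell$ and the classes $[s_1(C)]$, where $C$ runs over the invariant curves of $W_0$. We have $[s_2(C)]-[s_1(C)]=\pm(A\cdot C)\ell\ne0$. So $[s_1(C)],[s_2(C)],\ell$ are pairwise independent eigenvectors in a plane, and they have the same eigenvalue.
\end{proof}

Let $F$ be a toric variety of dimension $n-20k-7\ge2$ with $b_2(F)\ge3$ which has distinct fixed points $q_0$ and $q_{j,l}$ for $1\le l\le j\le h$. We can get one by repeatedly blowing up fixed points, starting from a projective space. We define $M$ and $M'$ to be the blow-ups of $X\times F$ and $X'\times F$ along the disjoint invariant curves
$$C_j\times\{q_{j,l}\}\qquad(1\le l\le j\le h).$$
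They are toric varieties of dimension $n$. In both of them, we denote the new exceptional classes by $\varepsilon_{j,l}$.

\begin{lemma}
\label{ring-M}
The integral cohomology rings of $M$ and $M'$ are isomorphic.
\end{lemma}

\begin{proof}
We use the blow-up formula \cite[Appendix, Theorem 1]{K}. Let $C$ be an invariant subvariety of codimension $m$ in a toric variety with cohomology ring $R$, and let $\mathfrak{a}$ be the kernel of the surjection $R\to H^*(C)$. Then the blow-up along $C$ has the cohomology ring
$$R[t]/(t\mathfrak{a},\ t^m+a_1t^{m-1}+\cdots+a_{m-1}t+[C]),$$
where $a_i$ is a lift of the $i^\text{th}$ Chern class of the normal bundle. Our curves lie in the open set over which $X\times F$ and $X'\times F$ are both isomorphic to $W\times F$. So their normal bundles agree, their classes are pulled back from $W\times F$, and each $e_i$ restricts to zero on them. Thus the isomorphism of Proposition \ref{ring}, tensored with $H^*(F)$, respects all the data in the formula.
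\end{proof}

Write $H^2(M;\Q)=H^2(W;\Q)\oplus H$, where $H$ is spanned by $H^2(F)$ and all $e_i,\varepsilon_{j,l}$. Define $H'\subset H^2(M';\Q)$ similarly.

\begin{lemma}
\label{rigid}
Any isomorphism of graded rings $\theta\colon H^*(M;\Q)\to H^*(M';\Q)$ maps $H$ onto $H'$, and induces a scalar on the quotient $H^2(W;\Q)$.
\end{lemma}

\begin{proof}
We use rational coefficients, and abbreviate $(j,l)$ to $\nu$. By the blow-up formula,
$$H^4(M)=H^4(X\times F)\oplus\bigoplus_\nu(\Q\varepsilon_\nu^2\oplus\Q\omega_\nu),$$
where $\alpha\varepsilon_\nu=(\alpha\cdot C_j)\omega_\nu$ for $\alpha\in H^2(X\times F)$, and distinct $\varepsilon_\nu$ have zero product. For $x=\alpha+\sum_\nu c_\nu\varepsilon_\nu\in H^2(M)$, let $\mathrm{rk}(x)$ be the dimension of $x\cdot H^2(M)$. Suppose $\alpha\ne0$. Multiplying $x$ by $H^2(X)$ and by $H^2(F)$ and taking the components in $H^2(X)\otimes H^2(F)$, we get $\mathrm{rk}(x)\ge\min\{b_2(X),b_2(F)\}\ge3$. Suppose next that $\alpha=0$ and exactly $s>0$ of the $c_\nu$ are nonzero. Then $\mathrm{rk}(x)\ge s+1$, with equality for $s=1$. So the nonzero classes of rank $\le2$ are precisely the multiples of the $\varepsilon_\nu$. The same is true of $M'$, so $\theta$ permutes the lines $\Q\varepsilon_\nu$.

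The subspace $\{x\in H^2(M)\,\vert\,x\varepsilon_\nu=0\}+\Q\varepsilon_\nu$ is the hyperplane $C_j^\perp$ of classes vanishing on $C_j\times\{q_0\}$. It arises in this way from exactly $j$ of the lines $\Q\varepsilon_\nu$. Hence $\theta(C_j^\perp)=C_j^\perp$ for all $j$. By Lemma \ref{scalar}, the intersections of these hyperplanes are $H$ and $H'$, and the induced map of the quotients is a scalar.
\end{proof}

\begin{proposition}
\label{inequivalent}
If $p\in\Pi$, then $M_{(p)}\not\simeq M'_{(p)}$.
\end{proposition}

\begin{proof}
Let $\pi\colon M\to W\times F$ be the blow-down map. Let $\widetilde{M}\to M$ be the fibre product of the principal $\C^\times$-bundles associated with all its exceptional divisors. We first construct a map
\begin{equation}
\label{retraction}
\widetilde{M}\to W-Z
\end{equation}
whose composite into $W$ has the same effect on $H^2$ as the projection $\widetilde{M}\to M\to W$. In the quotient construction \cite[Chapter 5]{CLS}, we have $M=\mathcal{U}/\Hom(H^2(M),\C^\times)$, where $\mathcal{U}$ consists of the tuples of complex numbers, indexed by the rays, whose vanishing entries form a face. Then $\widetilde{M}=\mathcal{U}/\Gamma$, where $\Gamma$ is the subgroup on which the exceptional classes are trivial. We identify $\Gamma$ with $\Hom(H^2(W\times F),\C^\times)$ by $\pi^*$. The strict and total transforms of a divisor differ by exceptional classes, so $\Gamma$ acts on the non-exceptional coordinates just as in the quotient construction of $W\times F$. Forgetting the exceptional coordinates thus defines a map $\widetilde{M}\to W\times F$ which pulls back line bundles in the same way as the projection does. Its image misses $Z\times F$, because no $\sigma_i$ is a face of the fan of $M$. This gives \eqref{retraction}.

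Suppose that $f\colon M'_{(p)}\to M_{(p)}$ is a homotopy equivalence. By Lemma \ref{rigid}, $f^*$ maps $H$ onto $H'$ and induces a scalar on $H^2(W;\Q)$, which has to be a unit $a/b$ of $\Z_{(p)}$ with $a,b$ prime to $p$. The power maps $\mu_a,\mu_b$ are $p$-local equivalences, so after composing with $\mu_b\circ\mu_a^{-1}$ we may assume that the scalar is 1.

The submanifold $G\times\{q_0\}\subset W\times F$ misses $Z'\times F$ and all the curves that were blown up. So it lies in $M'$, and $H'$ restricts to zero on it. Then the composite $G\to M'_{(p)}\xrightarrow{f}M_{(p)}$ annihilates $H$, and agrees on $H^2(W;\Q)$ with the inclusion $G\to W$. As it annihilates the exceptional classes, it lifts to $\widetilde{M}_{(p)}$. Composing a lift with \eqref{retraction}, we get a map whose existence is excluded by Proposition \ref{obstruction}.
\end{proof}

\begin{proposition}
\label{equivalent}
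If $p\notin\Pi$, then $M_{(p)}\simeq M'_{(p)}$.
\end{proposition}

\begin{proof}
Let $r$ be a high power of the product of the primes in $\Pi$, and let $\mu:=\mu_r\colon Y\to Y$. For a space $E$ over $Y$, write $\mu^*E$ for its pullback along $\mu$. The projection $\mu^*M\to M$ is the quotient map by the $r$-torsion subgroup of the torus $T_Y$ of $Y$. The action of this subgroup extends to an action of the group
$$\{(s,t)\in T_Y\times T_M\,\vert\,s^r\text{ is the image of }t\},$$
which is connected since $T_M\to T_Y$ is surjective with connected kernel. So the action is trivial in homology, and the transfer shows that $\mu^*M\to M$ is a $\Z_{(p)}$-homology equivalence. The same holds for $M'$. In view of localization with respect to homology \cite{Bo}, it is now enough to prove that $\mu^*M$ and $\mu^*M'$ are homeomorphic.

By Theorem \ref{bundles} (2) and \eqref{nilpotent}, the class $[\mu^*V]-[\mu^*V']=\psi^r([V]-[V'])$ vanishes on $D$. The real dimension of $D$ is $8k+10\le16k$, so bundles of rank $8k$ over $D$ are in the stable range. After choosing Hermitian metrics, we therefore get a continuous unitary isomorphism $g\colon\mu^*V\to\mu^*V'$ over an open neighbourhood $O$ of $D=\mu^{-1}(D)$. The formula
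$$\rho_\alpha(v,v'):=(v\cos\alpha-g^{-1}v'\sin\alpha,\ gv\sin\alpha+v'\cos\alpha)$$
defines a one-parameter group of unitary automorphisms of $\mu^*(V\oplus V')|_O$. Since $A$ is the tensor product of a power of $\eta$ and a line bundle from $Y$, this group acts on $\mu^*W|_O$. The action preserves the projection to $O$ and the function
$$\tau:=\frac{|y_0|^2}{|y_0|^2+|y_1|^2+|y_2|^2}$$
of the fibre coordinates of $\PP(\OO\oplus\OO\oplus A)$. We have $\tau=1$ on $s_0$ and $\tau=0$ on $\PP(\OO\oplus A)$.

The homeomorphism $\rho_{\pi/2}$ carries $\mu^*Z_i$ onto $\mu^*Z'_i$, and we claim that it lifts to a homeomorphism $\mu^*X|_O\to\mu^*X'|_O$. Indeed, let $\mathcal{I}\to Y$ be the bundle of linear isomorphisms from $V$ to $V'$. The tautological isomorphism defines, by the formula for $\rho_{\pi/2}$, an algebraic automorphism of $\mathcal{I}\times_YW$ carrying $\mathcal{I}\times_YZ_i$ onto $\mathcal{I}\times_YZ'_i$ for all $i$. Blow-ups and strict transforms commute with smooth base change, so this automorphism lifts to an isomorphism $\mathcal{I}\times_YX\cong\mathcal{I}\times_YX'$ over $\mathcal{I}$. Pulling it back along the continuous map $O\to\mathcal{I}$ given by $g$ proves the claim.

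Choose a continuous function $b_1$ on $Y$ which is supported in $O$ and equals 1 near $D$, and a continuous function $b_2$ on $[0,1]$ which equals 0 near 0 and 1 near 1. The function $\alpha:=\frac{\pi}{2}b_1\cdot b_2(\tau)$ on $\mu^*W$ is invariant under our one-parameter group. So $w\mapsto\rho_{\alpha(w)}(w)$, extended by the identity outside $O$, is a self-homeomorphism of $\mu^*W$. It equals $\rho_{\pi/2}$ near $\mu^*Z$, and hence lifts to a homeomorphism $\mu^*X\to\mu^*X'$. It is the identity near $\mu^*\PP(\OO\oplus A)$, so the product of this lift with the identity of $F$ lifts further to a homeomorphism $\mu^*M\to\mu^*M'$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
The varieties $M,M'$ have the required properties by Lemma \ref{ring-M} and Propositions \ref{inequivalent} and \ref{equivalent}.
\end{proof}

\section{Proof of Theorem \ref{positive}}

This last section is independent of the previous ones, and all spaces in it are localized at $p$. Fix a primitive root $r$ modulo $p$, and write $\mu:=\mu_r$. Let $E$ be a finitely generated $\Z_{(p)}$-module on which $\mu$ acts. We say that $E$ has weights in an interval if the product of the operators $\mu-r^w$, taken over the integers $w$ in that interval, is nilpotent on $E/pE$. This property passes to quotients and extensions, and to submodules by the Artin-Rees lemma. If no integer in the interval is congruent to $i$ modulo $p-1$, then $\mu-r^i$ is bijective on $E$.

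Let $M$ be a quasitoric manifold with Postnikov sections $P_j$, so that $P_2$ is a product of copies of $\C P^\infty$. The cohomology of $M$ is torsion free and generated in degree two \cite{DJ}, so $H_*(M)\to H_*(P_2)$ is split injective. Hence $H_*(P_2,M)$ is free and concentrated in even degrees, and $\mu$ acts on $H_{2w}(P_2,M)$ as $r^w$. For $j\ge3$, put
$$\pi'_j(M):=\mathrm{Ker}\,\{\pi_j(M)\cong\pi_{j+1}(P_2,M)\to H_{j+1}(P_2,M)\}.$$

\begin{lemma}
\label{weights}
For $3\le j\le2p-1$, the module $\pi'_j(M)$ has weights in $[\frac{j+2}{2},j-1]$.
\end{lemma}

\begin{proof}
We induct on $j$. For $3\le a<j$, the induction hypothesis shows that $\pi_a:=\pi_a(M)$ has weights in $[\frac{a+1}{2},a-1]$, and that its torsion submodule, which lies in $\pi'_a(M)$, has weights in $[\frac{a+2}{2},a-1]$. By the computation of Cartan and Serre, $H^*(K(\pi_a,a);\F_p)$ is generated as an algebra in degrees $\le2p$ by $\Hom(\pi_a,\F_p)$ in degree $a$ and $\mathrm{Ext}(\pi_a,\F_p)$ in degree $a+1$. So all these generators have degree $\le j$, and those of degree $e$ have weights in $[\frac{e+1}{2},e-1]$.

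Let $Q$ be the fibre of $P_{j-1}\to P_2$. By the Serre spectral sequences of its Postnikov tower, $H_e(Q)$ has weights in $[\frac{e+1}{2},e-1]$ for $0<e\le j$. For $e=j+1$ only products of at least two generators contribute, so $H_{j+1}(Q)$ has weights in $[\frac{j+3}{2},j-1]$. Now the kernel of $H_{j+1}(P_{j-1})\to H_{j+1}(P_2)$ is filtered by subquotients of the modules $H_{2i}(P_2)\otimes H_e(Q)$ with $2i+e=j+1$ and $e>0$. It therefore has weights in $[\frac{j+2}{2},j-1]$. By the relative Hurewicz theorem and the injectivity of $H_*(M)\to H_*(P_2)$, we have $\pi_j(M)\cong H_{j+1}(P_{j-1})/H_{j+1}(M)$, and this identifies the above kernel with $\pi'_j(M)$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{positive}]
We may regard $M_2$ as a CW-complex with only even dimensional cells, and its power map as a cellular map. Let $\gamma\colon M_2\to P_2$ be the map into the second Postnikov section of $M_1$ determined by $\theta$ in degree two. We construct maps $f_i\colon M_2^{(2i)}\to M_1$ for $1\le i\le p$ which induce $\theta$ on $H^2$, and which satisfy $f_i\circ\mu\simeq\mu\circ f_i$ when $i<p$. The existence of $f_1$ is clear, as $M_2^{(2)}$ is a wedge of 2-spheres.

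Suppose that $f_{i-1}$ is given for some $2\le i\le p$. The obstruction to extending it over the $2i$-skeleton is a homomorphism $o\colon H_{2i}(M_2)\to\pi_{2i-1}(M_1)$, and $\mu\circ o=r^io$ by naturality. The composite of $o$ with $\pi_{2i-1}(M_1)\to H_{2i}(P_2,M_1)$ is, up to sign,
$$H_{2i}(M_2)\xrightarrow{\gamma_*}H_{2i}(P_2)\to H_{2i}(P_2,M_1).$$
This is zero, since $\theta$ is a ring homomorphism and so $\gamma_*$ factors through $H_{2i}(M_1)$. Thus $o$ takes values in $\pi'_{2i-1}(M_1)$. By Lemma \ref{weights} this module has weights in $[i+1,2i-2]$, so $\mu-r^i$ is bijective on it. Hence $o=0$, and there is an extension $f_i$.

If $i<p$, the obstruction to extending a homotopy $f_{i-1}\circ\mu\simeq\mu\circ f_{i-1}$ over the $2i$-skeleton lies in $\Hom(H_{2i}(M_2),\pi_{2i}(M_1))$. Altering $f_i$ by an element $c$ of this group changes the obstruction by $\pm(\mu-r^i)\circ c$. By Lemma \ref{weights}, the module $\pi_{2i}(M_1)=\pi'_{2i}(M_1)$ has weights in $[i+1,2i-1]$, so $\mu-r^i$ is bijective on it. We can therefore choose $f_i$ such that the obstruction vanishes, and the induction goes on.

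The map $f_p$ is defined on the whole of $M_2$ and induces $\theta$ on $H^2$. Since $H^*(M_1)$ is generated in degree two, it induces $\theta$ in all degrees.
\end{proof}

\end{document}
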